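# A dichotomy for valued CSPs with cardinality constraints on any set of values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bulatov and Marx classified the constraint satisfaction problems in which the number of occurrences of *every* domain value is prescribed. We classify the problems in which these numbers are prescribed for an *arbitrary fixed set* of values and the constraints carry *arbitrary rational costs*. Every such problem is either solvable in polynomial time or NP-hard, and the criterion is decidable. We also show that the hard counting problems of Bulatov and Marx are #P-complete, which they left open.

## 1. Introduction

Fix a finite domain $D$ and a set $T\subseteq D$ of *counted* values. A *cost function* is a map $f:D^r\to\mathbb Q\cup\{\infty\}$. We write $\operatorname{dom}f$ for the set of tuples of finite cost, and $\operatorname{Opt}f\subseteq\operatorname{dom}f$ for those of minimum cost. A *language* $\Gamma$ is a finite set of cost functions. Relations are identified with $\{0,\infty\}$-valued functions, and a language of relations is *crisp*. A *$\Gamma$-instance* is a sum of terms $f(v_1,\dots,v_r)$ with $f\in\Gamma$.

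A *cardinality constraint* consists of a list $\Lambda$ of variables and numbers $n_a$ for $a\in T$. It requires exactly $n_a$ entries of $\Lambda$ to take the value $a$. As in the scope of an ordinary constraint, a variable may be omitted or repeated. The problem $\mathrm{Card}_k(\Gamma,T)$ asks for the minimum of a $\Gamma$-instance subject to $k$ cardinality constraints.

### Previous results

* **Crisp $\Gamma$ and $T=D$.** Bulatov and Marx [9] considered one constraint whose list contains every variable once. This problem is polynomial if $\Gamma$ has a majority polymorphism and a conservative Mal'tsev polymorphism, and NP-complete otherwise. We call this the *BM condition*. They also proved that the counting version $\#\mathrm{CCSP}(\Gamma)$ is polynomial under this condition, but otherwise obtained only NP-hardness. The Boolean case, including the exact counting complexity, is due to Creignou, Schnoor and Schnoor [11].
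* **$T=\emptyset$.** The crisp case is the CSP dichotomy of Bulatov [7] and Zhuk [20]. It extends to costs by work of Kozik and Ochremiak [16] and of Kolmogorov, Krokhin and Rolínek [15].

Other work treats parameterized complexity [10], approximation [1, 3, 18] and Boolean modular constraints [5]. We know of no classification over arbitrary domains for $\emptyset\ne T\ne D$, even for crisp languages, or for general costs with $T\neq\emptyset$.

### New results

Let $\chi_a(x)$ be $1$ if $x=a$ and $0$ otherwise, and put
$$\Gamma^+=\Gamma\cup\{\chi_a,-\chi_a: a\in T\}.$$
The set $\langle\Gamma^+\rangle$ consists of the functions obtained by taking a nonnegative rational combination of $\Gamma^+$-terms, adding a rational constant, and minimizing over some of the variables. We use the convention $0\cdot\infty=\infty$.

A **cut gadget** is a binary function $W\in\langle\Gamma^+\rangle$ with $W\ge0$ such that, for some $a\in T$ and $b\ne a$,
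$$W(a,a)=W(b,b)=0,\qquad W(a,b),\,W(b,a)<\infty,\qquad W(a,x)>0\ \text{ for all }x\ne a .$$
A language is **Taylor** if it satisfies the tractability condition for ordinary valued CSPs, recalled in Fact 4.

**Theorem 1.** Let $\Gamma$ be a language on $D$ and let $T\subseteq D$.

* (a) If $\Gamma^+$ is Taylor and has no cut gadget, then $\mathrm{Card}_k(\Gamma,T)$ is solvable in polynomial time for every fixed $k$.
* (b) Otherwise $\mathrm{Card}_1(\Gamma,T)$ is NP-hard, and for crisp $\Gamma$ deciding feasibility is NP-complete under many-one reductions. If $\Gamma$ contains equality, this holds even when the list contains every variable exactly once.
* (c) It is decidable which case holds.

For $T=D$ the criterion has an explicit form.

**Theorem 2.** For $T=D$, the condition of Theorem 1(a) holds if and only if $\{\operatorname{dom}f:f\in\Gamma\}$ satisfies the BM condition and every $f\in\Gamma$ agrees on $\operatorname{dom}f$ with a sum of unary functions.

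Thus the Bulatov–Marx criterion and the valued CSP criterion are the cases (crisp, $T=D$) and $T=\emptyset$ of a single classification. Our proof uses the valued CSP dichotomy as a black box.

The third result is in exactly the model of [9].

**Theorem 3.** If a crisp language $\Gamma$ fails the BM condition, then $\#\mathrm{CCSP}(\Gamma)$ is #P-complete under Turing reductions.

**Uncounted values give new tractable cases.** Take any tractable valued language, add a new value $a$, and let $T=\{a\}$. Give $(a,\dots,a)$ cost $0$, and give tuples mixing $a$ with old values cost $\infty$. Each connected component of an instance is then either all $a$ or free of $a$, so the problem is tractable. The uncounted part may contain linear equations, Horn clauses or minimum cuts, none of which the algorithm of [9] handles.

**The role of repetitions.** The hardness result of [9] needs neither repetitions nor equality. That feature does not extend to Theorem 1(b). Let $D=\{a,0,1\}$, $T=\{a\}$, and let $\Gamma$ consist of $R=\{(a,a),(0,a),(0,1)\}$. Then
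$$\chi_a(x)+\chi_a(x')+\min\{-2\chi_a(z):R(z,x),\,R(z,x')\}$$
is a cut gadget. Yet the problem is easy if every variable is listed once. Propagation finds a solution with the fewest $a$'s. Changing first the $1$'s and then the $0$'s to $a$, one at a time, attains every larger count.

### Method and credit

The main work is Theorem 1(a). We shrink the domains of an instance until every remaining value can be singled out by a finite cost (Section 4). We then show that, without cut gadgets, the cost decomposes over the variables that can take counted values (Section 5).

Shrinking an instance by maps built from its solutions is an idea of Maróti [17], also used in [7]. Instances whose assignments are operations come from [14]. The use of linear programming duality follows [19], and applying a cyclic operation along a closed walk follows [2]. The final recursion is modelled on [9].

## 2. Preliminaries

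The *colour* of a value $d$ is $d$ if $d\in T$, and $*$ otherwise. Let $C$ be the set of colours that occur. A cardinality constraint prescribes, for every $\kappa\in C$, the number $\#\kappa(\Lambda)$ of entries of $\Lambda$ of colour $\kappa$.

Operations act on tuples coordinatewise. An $m$-ary *fractional polymorphism* of a language $\Delta$ is a probability distribution on operations $h:D^m\to D$ such that
$$\mathbb E\,f(h(x_1,\dots,x_m))\le \tfrac1m\textstyle\sum_i f(x_i)\qquad(f\in\Delta,\ x_i\in\operatorname{dom}f).$$
The inequality extends to all $f\in\langle\Delta\rangle$. A fractional polymorphism is *cyclic* if every operation in its support is invariant under cyclic shifts of its arguments.

If a non-surjective $h$ occurs in the support of a unary fractional polymorphism, restrict the language to $h(D)$. Repeating this as long as possible gives a *core*. Adding all singleton unary relations to the core gives the *rigid core*.

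**Fact 4** ([7, 15, 16, 20]; see [4] for the threshold formulation). Let $\Delta'$ be the rigid core of $\Delta$, with domain $D'$. The following are equivalent:

* $\Delta'$ has a cyclic fractional polymorphism of some arity at least $2$;
* it has one of every prime arity greater than $|D'|$;
* the support of some fractional polymorphism of $\Delta'$ contains a Taylor operation (for example, a majority operation).

In this case we call $\Delta$ *Taylor*, and $\Delta'$-instances can be minimized in polynomial time. Otherwise it is NP-complete to decide whether the minimum of a $\Delta$-instance is at most a given threshold.

The absence of cut gadgets also has an algebraic description.

**Lemma 5.** There is no cut gadget if and only if there is a probability distribution on operations $s:D^4\to D$ such that:

* (S1) $\mathbb E\,f(s(x,y,y',z))\le\frac12(f(x)+f(z))$ for all $f\in\Gamma^+$ and $x,y,y',z\in\operatorname{dom}f$;
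* (S2) for all $a\in T$ and $b\neq a$, some $s$ in the support has $s(a,a,b,b)=a\ne s(a,b,a,b)$.

*Proof.* Suppose the distribution exists. Condition (S1) extends to $\langle\Gamma^+\rangle$, by extending the four tuples optimally to the auxiliary variables. Apply it to a cut gadget $W$ and the tuples $(a,a),(a,b),(b,a),(b,b)$. It gives $W(s(a,a,b,b),s(a,b,a,b))=0$ throughout the support, contradicting (S2).

Conversely, let $O$ be the set of 4-ary operations preserving $\operatorname{dom}f$ for all $f\in\Gamma$. Fix $a$ and $b$, and let $Q\subseteq O$ consist of the operations described in (S2). Maximize the probability of $Q$ over distributions on $O$ satisfying (S1). This linear program is feasible, as the uniform distribution on the projections $\pi_1,\pi_4$ shows. If its optimum is positive for all $a,b$, average the optimal distributions.

If an optimum is $0$, duality gives nonnegative rational multipliers for the inequalities (S1). Let $J(s)$ be the corresponding combination of the terms $f(s(x,y,y',z))$, including those of weight zero. Then
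$$J(s)\ge\tfrac12\big(J(\pi_1)+J(\pi_4)\big)+[s\in Q]\qquad(s\in O).$$
View $s$ as an assignment to the variable set $D^4$. Then $J\in\langle\Gamma^+\rangle$ and $\operatorname{dom}J=O$, and the inequality forces $J(\pi_1)=J(\pi_4)=\min J$. Hence
$$W(x,y)=\min\{J(s):s(a,a,b,b)=x,\ s(a,b,a,b)=y\}-\min J$$
is a cut gadget. The values $W(a,b)$ and $W(b,a)$ are finite because $\pi_2,\pi_3\in O$. ∎

Finite linear programs therefore decide whether there is a cut gadget. They also find a core and test for a cyclic fractional polymorphism of a given prime arity. This proves Theorem 1(c).

## 3. Hardness

If $|C|=1$, there is no cut gadget and the functions $\chi_a$, if any, are constant. Theorem 1(b) then follows from Fact 4. Assume $|C|\ge2$.

**Lemma 6.** In case (b), the threshold version of $\mathrm{Card}_1(\Gamma^+,T)$ is NP-hard.

*Proof.* If $\Gamma^+$ is not Taylor, use Fact 4 and an empty list.

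Otherwise let $W$ be a cut gadget. Replacing it by $W(x,y)+W(y,x)$ makes it symmetric. Rechoose $b\ne a$ to minimize $\lambda=W(a,b)$ subject to $W(b,b)=0$, so that $0<\lambda<\infty$. For large $M$, the function
$$W'(x,y)=W(x,y)+M\,W(x,x)+M\,W(y,y)$$
is nonnegative and vanishes at $(a,a)$ and $(b,b)$. It satisfies $W'(a,x)\ge\lambda=W'(a,b)$ for every $x\ne a$.

Given a graph on $2n$ vertices, put $W'$ on every edge. Require $n$ vertices to have colour $a$ and $n$ to have the colour of $b$. The optimum is $\lambda$ times the size of a minimum bisection, and Minimum Bisection is NP-complete [12].

To obtain an unweighted instance, expand $W'$, clear denominators and repeat terms. Give the terms of weight zero weight one, after multiplying all other weights by a polynomially large factor. For a large enough factor these terms cannot bridge the gap between two values of the original objective. ∎

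**Lemma 7.** Each of the following conditions can be enforced by a bounded number of cardinality constraints, using polynomially many fresh variables that occur in no cost term:

* (i) $\#\kappa(\Lambda)=m$, for a single colour $\kappa$ and $0\le m\le|\Lambda|$;
* (ii) $\sum_{\kappa\in C}\#\kappa(\Lambda_\kappa)\le B$, for lists $\Lambda_\kappa$ and $0\le B\le\sum_\kappa|\Lambda_\kappa|$.

Moreover, a bounded number of cardinality constraints can be merged into one whose list contains every variable.

*Proof.* Juxtaposition denotes concatenation of lists.

(i) Let $n=|\Lambda|$. Take fresh lists $Z_1,Z_2$ of lengths $m+(|C|-2)n$ and $n-m$. Require $\#\kappa(\Lambda Z_1)=m$ and $\#\kappa(Z_1Z_2)=0$. Require both concatenations to have $n$ entries of every other colour. These requirements can be met exactly when $\#\kappa(\Lambda)=m$.

(ii) Fix a colour $\kappa_0$. For each $\kappa\ne\kappa_0$ take a fresh list $Z_\kappa$ of length $|\Lambda_\kappa|$. Using (i), forbid all colours except $\kappa,\kappa_0$ on $Z_\kappa$, and require $\#\kappa(\Lambda_\kappa Z_\kappa)=|\Lambda_\kappa|$. Then $\#\kappa_0(Z_\kappa)=\#\kappa(\Lambda_\kappa)$. Now concatenate $\Lambda_{\kappa_0}$, all the $Z_\kappa$, and $B$ further fresh variables, and require exactly $B$ entries of colour $\kappa_0$.

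To merge, first add a vacuous constraint that covers all $n$ variables: append $(|C|-1)n$ fresh variables and require $n$ entries of each colour. Then take $M$ larger than the length of every list, and concatenate $M^i$ copies of the $i$th list for each $i$. The original counts are the base-$M$ digits of the new counts. ∎

*Proof of Theorem 1(b).* The function $1-\chi_a$ is the sum of the indicators of the colours other than $a$. So, up to a constant, every $\Gamma^+$-instance has the form
$$f_0+\textstyle\sum_\kappa\#\kappa(\Lambda_\kappa),$$
where $f_0$ is a $\Gamma$-instance. Let $\mathrm{opt}_B$ be the minimum of $f_0$ under the given cardinality constraint and condition (ii). By Lemma 7, computing it is an instance of $\mathrm{Card}_1(\Gamma,T)$. The required optimum is $\min_B(B+\mathrm{opt}_B)$, so Lemma 6 gives NP-hardness.

For crisp $\Gamma$, a threshold question becomes a feasibility question for a single $B$, so the reduction is many-one. If $\Gamma$ contains equality, replace repeated entries of the list by fresh variables constrained to equal them. ∎

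## 4. Shrinking the domains

In Sections 4–6, $\Gamma^+$ is Taylor and has no cut gadget.

**We may assume that $\Gamma^+$ is a core.** Let $h$ lie in the support of a unary fractional polymorphism. The inequalities for $\pm\chi_a$ give $\mathbb E\chi_a(h(x))=\chi_a(x)\in\{0,1\}$, so $h$ preserves colours. By averaging, $h$ maps optimal assignments of any weighted sum of terms to optimal assignments, with or without cardinality constraints. Restricting to $h(D)$ therefore changes no answer.

The restriction also creates no cut gadget. Suppose an expression defines one over $h(D)$. Over $D$ it still has minimum $0$, and a zero at $(a,x)$ with $x\ne a$ would give a zero at $(a,h(x))$ with $h(x)\neq a$. So it would define a cut gadget over $D$.

By Fact 4, we can now minimize a $\Gamma$-instance in polynomial time with any variables fixed to given values. We call this algorithm *the oracle*.

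### Neutral operations

Call $t:D^{1+n}\to D$ *neutral* if
$$t(x,y_1,\dots,y_n)\in\operatorname{Opt}g\quad\text{whenever } g\in\langle\Gamma^+\rangle,\ x\in\operatorname{Opt}g,\ y_i\in\operatorname{dom}g .$$
Applying this to $0\cdot g$ shows that $t$ preserves $\operatorname{dom}g$. Applying it to $\pm\chi_a$ shows that $t(x,\bar y)$ has the colour of $x$. The first projection is neutral. Neutrality is preserved by composition in the first argument, and by permuting, identifying or adding parameters $y_i$.

View operations as assignments to the variable set $D^{1+n}$. For each non-neutral operation choose a witness $(g,x,\bar y)$, and let $J_n(s)$ be the sum of the terms $g(s(x,\bar y))-\min g$ over these witnesses. Then $J_n\in\langle\Gamma^+\rangle$ is nonnegative and finite on all projections. **Its zeros are exactly the neutral operations.**

Fix $f\in\langle\Gamma^+\rangle$ with variable set $V$ and $R=\operatorname{dom}f\ne\emptyset$. In the algorithm, $f$ is the input instance. Let $R_v$ be the projection of $R$ to $v$. A *neutral map* is a family $m=(m_v)_{v\in V}$ of the form
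$$m_v:R_v\to R_v,\qquad m_v(d)=t(d,y_1(v),\dots,y_n(v)),$$
where $t$ is neutral and $y_1,\dots,y_n\in R$. Neutral maps preserve colours and form a monoid under composition.

**Lemma 8.** There is a neutral map $e$ such that, with $D_v=e_v(R_v)$,
$$e_v(m_v(d))=d\qquad\text{for every neutral map } m,\ v\in V,\ d\in D_v .$$
For an input instance, the sets $D_v$ can be computed in polynomial time.

*Proof.* For every $v$ and $d\in R_v$, choose a tuple of $R$ with value $d$ at $v$. For an instance, the oracle finds these tuples. Call a neutral map *basic* if $n=|D|$ and all $y_i$ are chosen tuples. The neutral operations of this arity form a fixed finite set, so there are polynomially many basic maps. By identifying parameters, every single component $m_v$ of a neutral map is the $v$-component of a basic map.

Start with $e$ equal to the identity. While there are a basic $m$ and a variable $v$ such that $e_vm_v$ is not injective on $e_v(R_v)$, replace $e$ by the idempotent map $(eme)^{|D|!}$. Each step decreases $\sum_v|e_v(R_v)|$. At termination, $e_vm_v$ permutes $D_v$ for every neutral $m$ and every $v$.

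It remains to show that these permutations are trivial. Suppose $\gamma=em$ has $\gamma_v(d)\ne d$ for some $d\in D_v$. Write $\gamma=t(\cdot,y_1,\dots,y_n)$. After adding a dummy parameter we may assume $y_n(v)=d$. Let $t^j$ be the $j$th iterate of $t$ in its first argument, with $t^0$ the first projection. Let $\pi$ be the projection to the last argument.

By Dirichlet's theorem, choose a large prime $p\equiv1\pmod{|D|!}$. Take a cyclic fractional polymorphism of arity $p$, and for $h$ in its support put
$$s_h=h(t^0,t^1,\dots,t^{p-2},\pi).$$
Then $\mathbb E\,J_n(s_h)\le J_n(\pi)/p$. For large $p$ this is smaller than every positive value of $J_n$, so some $s_h$ is neutral.

Let $m'=s_h(\cdot,y_1,\dots,y_n)$ and $d_j=\gamma_v^j(d)$. Since $d_{p-1}=d_0=d$, cyclicity gives
$$m'_v(d_0)=h(d_0,d_1,\dots,d_{p-2},d_0)=h(d_1,\dots,d_{p-2},d_0,d_0)=m'_v(d_1).$$
This contradicts the injectivity of $e_vm'_v$ on $D_v$. ∎

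### Costs that single out a value

Write $R_v=\{d_1,\dots,d_n\}$. For $d,x\in R_v$ define
$$\delta_{v,d}(x)=\min\{J_n(s):s(d,d_1,\dots,d_n)=x\},$$
and set $\delta_{v,d}=\infty$ outside $R_v$. This function belongs to $\langle\Gamma^+\rangle$, since $R_v$ does. It is finite on $R_v$, because $J_n$ is finite on projections.

It vanishes at $d$, and each of its zeros has the form $m_v(d)$ for a neutral map $m$. So all its zeros have the colour of $d$. By Lemma 8, **if $d\in D_v$, then $d$ is its only zero in $D_v$.**

A *sorted sum* is an expression of the following kind. Each variable has a sort $v\in V$ and is confined to $R_v$. The expression is a rational constant plus a nonnegative rational combination of:

* copies of $f$, with argument $v$ filled by a variable of sort $v$;
* terms $\delta_{v,d}(z)$, with $z$ of sort $v$;
* terms $\pm\chi_a(z)$, with $a\in T$.

An assignment is *reduced* if every variable of sort $v$ takes a value in $D_v$.

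A sorted sum belongs to $\langle\Gamma^+\rangle$. Each $y\in R$ gives it an assignment of finite cost, by sending all variables of sort $v$ to $y(v)$. Apply the neutral operation that defines $e$, with these assignments as parameters. We obtain:

> $(*)$ The map $e$ sends each optimal assignment of a sorted sum to a reduced optimal assignment with the same colours.

Let $F$ be the restriction of $f$ to $\prod_vD_v$.

**Lemma 9.** For each $\varphi\in R$ there is a reduced $\psi$ with the same colours such that $F(\psi)\le f(\varphi)$, and $\psi(v)=\varphi(v)$ whenever $\varphi(v)\in D_v$.

*Proof.* For large $M$, every minimizer $\psi$ of $f(\psi)+M\sum_v\delta_{v,\varphi(v)}(\psi(v))$ makes all the $\delta$-terms zero and has $f(\psi)\le f(\varphi)$. By $(*)$, some minimizer is reduced. The properties of $\delta_{v,d}$ give the remaining claims. ∎

## 5. The structure of reduced functions

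From now on, a variable of sort $v$ ranges over $D_v$. Let $\mathcal E_0$ consist of the functions obtained from sorted sums by restricting to reduced assignments and minimizing over some variables. Let $\mathcal E$ be its closure under pointwise limits in $\mathbb R\cup\{\infty\}$.

By continuity, $\mathcal E$ is closed under sums, positive scaling, adding constants and minimizing over variables. If $g\in\mathcal E$ is not identically infinite, then $\mathcal E$ contains the relations
$$\operatorname{dom}g=\lim_{\varepsilon\to0^+}\varepsilon g,\qquad \operatorname{Opt}g=\lim_{M\to\infty}M(g-\min g).$$
Call the relations in $\mathcal E$ *definable*. They include all singletons and are closed under conjunction and projection.

We omit sorts from the notation. For a tuple $y$, let $\delta_y$ be the sum of the functions $\delta$ for its entries. It is finite and nonnegative, and it vanishes only at $y$.

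Two functions are *parallel* if one is the other plus a finite constant. In particular, they have the same domain. The next lemma is the only step of Sections 5 and 6 that uses the absence of cut gadgets directly.

**Lemma 10.** Let $g(x,y)\in\mathcal E$, where $x$ is one variable and $y$ is a tuple of variables. Let $a,b$ be values of $x$, with $a\in T$. If the domains of $g_a=g(a,\cdot)$ and $g_b=g(b,\cdot)$ meet, then $g_a$ and $g_b$ are parallel.

*Proof.* Assume $a\ne b$, and first let $g\in\mathcal E_0$.

*Claim.* If $u(y)$ is a nonnegative rational combination of functions $\delta$, then $g_a+u$ and $g_b+u$ have a common minimizer.

Let $\alpha$ and $\beta$ be their minima. Put
$$H(x,y)=g(x,y)+u(y)+M\delta_b(x)+\big(\beta-\alpha-M\delta_b(a)\big)\chi_a(x)-\beta .$$
For large $M$, the value $\min_yH(x,y)$ is zero for $x\in\{a,b\}$ and positive for all other $x$. Let
$$W(x,x')=\min_y\big(H(x,y)+H(x',y)\big).$$
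Then $W\ge0$ and $W(a,a)=W(b,b)=0$. Also $W(a,b)=W(b,a)<\infty$, because the domains meet. If the claim fails, then $W(a,x')>0$ for all $x'\ne a$.

Evaluate the same sorted sum without restricting to reduced assignments. This gives $\widehat W\in\langle\Gamma^+\rangle$ with $\widehat W\le W$ on reduced pairs. By $(*)$, its minimum is $0$, and a zero at $(a,x')$ with $x'\neq a$ would give such a zero of $W$. So $\widehat W$ is a cut gadget. This contradiction proves the claim.

Let $y\in\operatorname{dom}g_a$. For large $M$, it is the only minimizer of $g_a+M\delta_y$, so $y\in\operatorname{dom}g_b$ by the claim. The reverse inclusion follows in the same way.

Now take $y,y'$ in the common domain. For large rational $M$ and $0\le s\le1$, put
$$u_s=M\big((1-s)\delta_y+s\delta_{y'}\big),\qquad \theta(s)=\min(g_a+u_s)-\min(g_b+u_s).$$
The function $\theta$ is continuous. By the claim, at rational $s$ it takes one of the finitely many values of $g_a-g_b$ on the common domain. Hence it is constant, and
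$$g_a(y)-g_b(y)=\theta(0)=\theta(1)=g_a(y')-g_b(y').$$

Finally, let $g$ be a limit of functions $g^{(i)}\in\mathcal E_0$, with $g_a(y)$ and $g_b(y)$ both finite. For large $i$ we have $g^{(i)}_a=g^{(i)}_b+c_i$. The constants $c_i$ converge to $g_a(y)-g_b(y)$, so $g_a$ and $g_b$ are parallel. ∎

Let $X$ be a definable relation. Write $X_v$ and $X_K$ for its projections to a variable $v$ and to a set $K$ of variables. Given a distinguished variable $v\notin K$ and $d\in X_v$, let $N_K(d)$ be the projection to $K$ of the tuples with value $d$ at $v$. By Lemma 10,

> $(**)$ if $a\in X_v$ is counted, then each $N_K(d)$ is equal to or disjoint from $N_K(a)$.

**Lemma 11.** Let $a\in X_v$ be counted. The sets $[a]_w=\{d\in X_v:N_w(d)=N_w(a)\}$, for $w\ne v$, are totally ordered by inclusion.

*Proof.* Suppose $b\in[a]_w\setminus[a]_{w'}$ and $b'\in[a]_{w'}\setminus[a]_w$. The function
$$g(y,z)=\min\{-\chi_a(x):N_w(y)\cap N_w(x)\ne\emptyset,\ N_{w'}(x)\cap N_{w'}(z)\ne\emptyset\}$$
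belongs to $\mathcal E$, and $g(a,a)=-1$. At $(b',a)$ and at $(a,b)$ the choice $x=a$ is excluded by $(**)$, while $x=b'$ and $x=b$, respectively, are allowed. So $g(b',a)=g(a,b)=0$. Lemma 10 gives $g(b',b)=1$, which is impossible. ∎

We will use the following observation twice.

> (P) Let $X$ be definable, let $u\in\mathcal E$ be finite on $X$, and let $a\in T$. Suppose $u$ has a unique minimizer $z$ among the tuples of $X$ with $x_j=a$, and a unique minimizer $z'$ among the other tuples of $X$. Then $\{z,z'\}$ is definable.

Indeed, add a multiple of $\chi_a(x_j)$ that makes the two minima equal, and take the set of minimizers on $X$.

**Lemma 12.** Let $a,b\in X_v$, with $a$ counted. If $N_w(a)=N_w(b)$ for every $w\in K$, then $N_K(a)=N_K(b)$.

*Proof.* Take a counterexample with $K$ minimal. Then $|K|\ge2$, and $N_K(a)$ and $N_K(b)$ are disjoint by $(**)$. Choose a tuple of $N_K(b)$, and fix all but two variables of $K$ according to it. This gives a definable ternary relation $S$. By minimality of $K$, there are values such that
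$$(b,y_0,z_0),\ (a,y_1,z_0),\ (a,y_0,z_1)\in S,\qquad (a,y_0,z_0)\notin S .$$
Choose $y_1$ to minimize $\delta_{y_0}$ subject to $(a,y_1,z_0)\in S$. Apply (P) to $\{(x,y):(x,y,z_0)\in S\}$ and $u=\delta_{(b,y_0)}+\varepsilon\delta_{(a,y_1)}$, with $\varepsilon>0$ small. It shows that $Z=\{(b,y_0),(a,y_1)\}$ is definable.

Put
$$g(x',z)=\min_{x,y}\{-\chi_a(x):(x',y)\in Z,\ (x,y,z)\in S\}.$$
Then $g(b,z_0)=0$ and $g(a,z_0)=g(b,z_1)=-1$. Lemma 10 gives $g(a,z_1)=-2$, which is impossible. ∎

**Lemma 13.** Let $X$ be a definable relation in which every coordinate takes some counted value. Join $z,z'\in X$ if $\{z,z'\}$ is definable and $z,z'$ differ in colour at some coordinate. The resulting graph on $X$ is connected.

*Proof.* We show by downward induction on $j$ that tuples agreeing on the first $j$ coordinates are connected. This is trivial when $j$ is the arity.

Assume it for $j$, and fix a prefix $w$ of length $j-1$. Let $\Phi_b$ be the set of tuples of $X$ with prefix $w$ and $x_j=b$. Each nonempty $\Phi_b$ lies in one component.

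Let $a$ be a counted value of coordinate $j$. Among the tuples of $X$ with $x_j=a$, choose $z$ minimizing $\delta_w(x_1,\dots,x_{j-1})$. If $\Phi_a\neq\emptyset$, then $z\in\Phi_a$.

For $b\ne a$ with $\Phi_b\ne\emptyset$, choose $z'\in\Phi_b$ minimizing $\delta_z$. Consider
$$u(x)=M\big(\delta_w(x_1,\dots,x_{j-1})+\delta_b(x_j)\big)+\delta_z(x)+\varepsilon\delta_{z'}(x),$$
with $M$ large and $\varepsilon>0$ small. Among tuples with $x_j\ne a$, the first term vanishes exactly on $\Phi_b$, so $z'$ is the unique minimizer. Among tuples with $x_j=a$, the tuple $z$ minimizes the first term and uniquely minimizes the second, so it is the unique minimizer. By (P), $z$ and $z'$ are joined.

Thus every $\Phi_b$ lies in the component of $z$, which completes the induction. ∎

Let $G\in\mathcal E$ have nonempty domain $X$. A variable $v$ is *active* if $X_v$ contains two colours. An active variable takes some counted value. The *dependence graph* of $G$ joins $v$ and $w$ if $X_{\{v,w\}}\ne X_v\times X_w$. Let $G_K$ be obtained from $G$ by minimizing over the variables outside $K$.

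**Proposition 14.** Suppose all variables of $G$ are active, and let $K_1,\dots,K_r$ be the components of its dependence graph.

1. If $v$ and $w$ are adjacent, then $N_w(d)\subsetneq X_w$ for every $d\in X_v$.
2. Every component is a clique.
3. $G=\sum_iG_{K_i}-(r-1)\min G$.

*Proof.* (1) Let $a\in X_v$ be counted. If some $N_w(d)$ equals $X_w$, then so does $N_w(a)$, by $(**)$. Applying $(**)$ again, so does every $N_w(d')$. Then $v$ and $w$ are not adjacent.

(2) Suppose $v$ is adjacent to distinct $w,w'$ that are not adjacent to each other. Let $a\in X_v$ be counted. By (1) and non-adjacency, some tuple of $X$ has its $w$-value in $N_w(a)$ and its $w'$-value outside $N_{w'}(a)$. By $(**)$, its $v$-value lies in $[a]_w\setminus[a]_{w'}$. Symmetrically, $[a]_{w'}\setminus[a]_w\neq\emptyset$. This contradicts Lemma 11.

(3) Let $K$ be a component and let $L\neq\emptyset$ be the set of remaining variables. For $v\in L$, we have $N_w(d)=X_w$ for all $d\in X_v$ and $w\in K$. By Lemma 12, all the sets $N_K(d)$ coincide, so they equal $X_K$. Therefore, for each $z\in X_K$, the domain of $G(z,\cdot)$ projects onto $X_v$ for every $v\in L$.

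Let $z,z'\in X_K$ be joined in the sense of Lemma 13, say with $z_j=a\in T$ and $z'_j=b\ne a$. Restrict the $K$-variables of $G$ to $\{z,z'\}$ and minimize over all of them except $x_j$. The resulting $g\in\mathcal E$ satisfies
$$g(a,\cdot)=G(z,\cdot),\qquad g(b,\cdot)=G(z',\cdot).$$
The domains of these two functions have the same unary projections, so they coincide by Lemma 12. The functions are then parallel by Lemma 10.

By Lemma 13, all the functions $G(z,\cdot)$ with $z\in X_K$ are parallel. So $G$ is a function of the $K$-variables plus a function of the $L$-variables, which gives $G=G_K+G_L-\min G$. Induction on $r$ finishes the proof. ∎

## 6. The algorithm

Let $f$ be the input instance, with lists $\Lambda_1,\dots,\Lambda_k$. If the oracle reports that $f$ is infeasible, return $\infty$. Otherwise compute the sets $D_v$ of Lemma 8.

Lemma 9 has two consequences. The functions $f$ and $F$ have the same optimum under the cardinality constraints. Also, they have the same minimum when some variables are fixed to values in their sets $D_v$, so the oracle computes such minima for $F$.

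For an assignment $x$ to $S\subseteq V$, its *count vector* records, for each $i\le k$ and $a\in T$, the number of entries of $\Lambda_i$ that belong to $S$ and receive $a$. There are at most $\prod_i(|\Lambda_i|+1)^{|T|}$ count vectors.

Let $\sigma$ be a reduced partial assignment that extends to a tuple of $\operatorname{dom}F$. Define
$$G_{\sigma,S}(x)=\min\{F(\varphi):\varphi\text{ extends both }\sigma\text{ and }x\}.$$
This function belongs to $\mathcal E$. Let $\tau_{\sigma,S}(\mathbf n)$ be its minimum over assignments with count vector $\mathbf n$. We compute the table $\tau_{\sigma,S}$ recursively.

1. Use the oracle to find $\mu=\min G_{\sigma,S}$ and the unary and binary projections of $X=\operatorname{dom}G_{\sigma,S}$.
2. Remove the inactive variables from $S$. Their colours are constant, so they only shift the count vector by a known amount.
3. Let $K_1,\dots,K_r$ be the components of the dependence graph. For each $i$, choose $v\in K_i$ and compute recursively
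$$\tau_{\sigma,K_i}=\min_{d\in X_v}\tau_{\sigma\cup\{v\mapsto d\},K_i}.$$
4. Combine the tables, one component at a time, using
$$\tau_{\sigma,S}(\mathbf n)=\min_{\mathbf n_1+\dots+\mathbf n_r=\mathbf n}\ \sum_i\tau_{\sigma,K_i}(\mathbf n_i)-(r-1)\mu .$$
For $r=0$, the only finite entry is $\tau_{\sigma,S}(\mathbf 0)=\mu$.

Step 4 is correct by Proposition 14(3). The answer is an entry of $\tau_{\emptyset,V}$.

By Proposition 14(1) and (2), every variable of $K_i$ loses a possible value in each recursive call of Step 3. The recursion therefore has depth at most $|D|$. A call passes each of its variables to at most $|D|$ subcalls, so there are at most $|D|^j|V|$ calls at depth $j\ge1$. Each call does polynomial work. This proves Theorem 1(a). ∎

## 7. When all values are counted

A relation is *pp-definable* from a crisp language if it can be defined using conjunction, existential quantification and equality. Bulatov and Marx [9, Section 3] show that the BM condition is equivalent to the following three properties of pp-definable relations:

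* Every binary relation is *rectangular*: if it contains $(y_0,z_0)$, $(y_1,z_0)$ and $(y_0,z_1)$, then it contains $(y_1,z_1)$.
* No two equivalence relations on the same set *cross*: any two of their classes are nested or disjoint.
* Every relation is *2-decomposable*: it contains each tuple whose binary projections all lie in the corresponding projections of the relation.

All three kinds of failure give the same obstruction.

**Lemma 15.** Suppose a crisp language fails the BM condition. Then there are a value $a$ and a relation $S(x,y,z)$, pp-definable without equality, with the following property. Here $x,y$ are single variables and $z$ is a tuple. The function $g(y,z)=\min\{-\chi_a(x):S(x,y,z)\}$ is finite at three points $(y_0,z_0),(y_1,z_0),(y_0,z_1)$, and
$$g(y_0,z_0)+g(y_1,z_1)\ne g(y_1,z_0)+g(y_0,z_1).$$

*Proof.* If a binary relation $B$ is not rectangular, take $S(x,y,z)=B(y,z)$, with $x$ unconstrained. Only the left side is infinite.

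If $\alpha$ and $\beta$ cross, choose $(a,b)\in\alpha\setminus\beta$ and $(a,b')\in\beta\setminus\alpha$. Take $S=\alpha(y,x)\wedge\beta(x,z)$, with $y_0=z_0=a$, $y_1=b'$ and $z_1=b$. The right side is $0$, and the left side is negative or infinite.

If 2-decomposability fails, project the relation and a witnessing tuple to a minimal set of coordinates on which the tuple is still missing. At least three coordinates remain. Call the projected relation $S$ and the missing tuple $(a,y_0,z_0)$. By minimality, $S$ contains tuples $(b,y_0,z_0)$, $(a,y_1,z_0)$ and $(a,y_0,z_1)$. The right side is $-2$, and the left side is at least $-1$.

None of $B$, $\alpha$, $\beta$, or the last relation $S$ has two coordinates that are always equal. Equalities can therefore be eliminated from their definitions by substituting for quantified variables [9, Section 2]. ∎

### Proof of Theorem 2

Since $T=D$, the language $\Gamma^+$ is a core and every neutral map is the identity.

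*Necessity.* Assume the condition of Theorem 1(a). For any $f\in\langle\Gamma^+\rangle$ we have $D_v=R_v$, so Section 5 applies to $f$ itself. The function $g$ of Lemma 15 would then contradict Lemma 10. Hence the BM condition holds.

We show that every $G\in\mathcal E$ is a sum of unary functions and a constant on its domain $X$. The proof is by induction on $|X|$ plus the number of variables. Inactive variables are constant and can be dropped, and the case of at most one variable is trivial. If the dependence graph is disconnected, use Proposition 14(3).

Otherwise the graph is a clique. Fix $v$, and let $A$ be maximal among the sets $[d]_w$ with $d\in X_v$ and $w\ne v$. Adjacency gives $A\ne X_v$. By Lemma 11 and maximality, $[d]_w\subseteq A$ for all $d\in A$ and all $w\neq v$.

Split $X$ according to whether the value at $v$ lies in $A$. Both parts are definable, using the functions $\chi_d$. By $(**)$, they use disjoint sets of values in every coordinate. The unary representations given by induction on the two parts therefore combine into one.

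*Sufficiency.* Write $(z|xy)$ if some pp-definable equivalence relation has $x,y$ in one class and $z$ in another. We use [9, Lemma 3.4]. It says that, under the BM condition, if a pp-definable binary relation contains $(x,x'),(y,y'),(z,z')$ but not all of $\{x,y,z\}\times\{x',y',z'\}$, then $(z|xy)$ is equivalent to $(z'|x'y')$.

Define
$$\big(p(x,y,z),\,q(x,y,z)\big)=\begin{cases}(z,x)&\text{if }(z|xy),\\ (x,z)&\text{otherwise.}\end{cases}$$
By the cited lemma, $p$ and $q$ preserve all pp-definable binary relations. By 2-decomposability, they preserve every $\operatorname{dom}f$. The operation $q$ is a majority operation, since equality witnesses $(z|xx)$ for $z\ne x$.

Each $f\in\Gamma^+$ is a sum of unary functions on its domain, so
$$f(p(x,y,z))+f(q(x,y,z))=f(x)+f(z)\qquad(x,y,z\in\operatorname{dom}f).$$
Hence the uniform distribution on $p$, $q$ and the second projection is a fractional polymorphism of the rigid core, and $\Gamma^+$ is Taylor. The uniform distribution on $p(x,y,z)$ and $q(x,y,z)$, viewed as operations of $(x,y,y',z)$, satisfies (S1) and (S2). By Lemma 5 there is no cut gadget. ∎

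### Proof of Theorem 3

We use the vertex-weighted form of the Bulatov–Grohe theorem [8], proved by Govorov, Cai and Dyer [13, Theorem 3.2]. Let $A$ be a symmetric nonnegative rational matrix with a $2\times2$ submatrix that has at least three nonzero entries and nonzero determinant. Let $w$ be a positive rational vector. Then it is #P-hard to compute, for a graph $H$,
$$Z(H)=\sum_{\phi}\ \prod_{v\in V(H)}w_{\phi(v)}\prod_{uv\in E(H)}A_{\phi(u),\phi(v)},$$
where $\phi$ ranges over all maps from $V(H)$ to the index set of $A$.

Take $S$, $a$ and $g$ from Lemma 15, and an equality-free definition of $S$ with $m$ quantified variables. Replace $x$ by $\ell>2m$ copies, repeating every atom that contains $x$ once for each copy. This is a gadget with external variables $y,z$ and with $\ell+m$ internal variables.

Let $P(y,z)$ be the polynomial in $\xi$ whose coefficient of $\xi^i$ counts the satisfying assignments in which exactly $i$ internal variables equal $a$. Then:

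* if $g(y,z)=\infty$, it is zero;
* if $g(y,z)=0$, it is nonzero of degree at most $m$, since no copy of $x$ can equal $a$;
* if $g(y,z)=-1$, its degree lies between $\ell$ and $\ell+m$.

By Lemma 15 and comparison of degrees,
$$P(y_0,z_0)P(y_1,z_1)\ne P(y_1,z_0)P(y_0,z_1).$$
Fix a positive integer $\xi$ at which the two sides differ, and put
$$A=\begin{pmatrix}0&P\\P^{\mathsf T}&0\end{pmatrix}.$$
Each index of $A$ is a value of $y$ or a tuple of values of $z$. Give it weight $\xi^i$, where $i$ is its number of entries equal to $a$. Computing $Z$ is then #P-hard.

The function $Z$ is multiplicative over connected components and vanishes on non-bipartite graphs. For a connected bipartite $H$ it is a sum of two terms, one for each choice of the side that carries $y$. For either choice, build a $\Gamma$-instance with one variable for each vertex on that side, a tuple of variables for each other vertex, and a gadget for each edge. The corresponding term is
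$$\sum_\varphi\xi^{|\varphi^{-1}(a)|},$$
summed over the solutions $\varphi$ of this instance. It can be computed with one query to $\#\mathrm{CCSP}(\Gamma)$ for each of the polynomially many cardinality vectors. So $\#\mathrm{CCSP}(\Gamma)$ is #P-hard, and it clearly belongs to #P. ∎

The non-rectangular case of this argument goes back to Bulatov and Dalmau [6].
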